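\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{subproof}{\begin{proof}[Subproof]}{\end{proof}}

\newcommand{\ba}{\backslash}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\oX}{\overline X}
\DeclareMathOperator{\cl}{cl}
\setenumerate{label=\rm(\roman*)}

\begin{document}

\title[$N$-detachable pairs: life in a bowtie]{$N$-detachable pairs in $3$-connected matroids: life in a bowtie}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$3$-connected, splitter theorem, detachable pair}
\subjclass{05B35}

\begin{abstract}
Let $N$ be a $3$-connected minor of a $3$-connected matroid $M$. A theorem of Brettell, Whittle, and Williams says that a suitable cyclic $3$-separation of a single-element deletion of $M$ forces either an $N$-detachable pair or one of five particular $3$-separators. We give a short, self-contained proof, by reducing the problem to two triads whose union is a dependent $5$-element set. The proof shows that the statement needs one further outcome, which arises only when $|E(M)|=10$ and $N\cong U_{2,4}$. We give an example in which this outcome occurs.
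\end{abstract}

\maketitle

\section{Introduction}

Let $N$ be a $3$-connected minor of a $3$-connected matroid $M$, where $|E(N)|\ge4$. Two elements form an \emph{$N$-detachable pair} when deleting both, or contracting both, leaves a $3$-connected matroid with an $N$-minor. A triangle or triad of $M$ is \emph{$N$-grounded} when no way of removing two of its elements, each by deletion or contraction, keeps an $N$-minor.

The main theorem of Brettell, Whittle, and Williams in \cite[Theorem~6.1]{II} has the following hypothesis.
\begin{enumerate}[label=\rm(H)]
\item All triangles and triads of $M$ are $N$-grounded. The matroid $M\ba d$ is $3$-connected, and $(Y,\{d'\},Z)$ is a cyclic $3$-separation of it with $|Y|\ge4$. Some $N$-minor of $M\ba d\ba d'$ has at most one element in $Y$.
\end{enumerate}
It concludes that either $M$ has an $N$-detachable pair, or a subset of $Y$ extends to one of five particular $3$-separators containing $d$. We give a short proof, culminating in Theorem~\ref{main}.

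The statement needs one correction: as printed, it is false for a ten-element matroid with $N\cong U_{2,4}$ (Proposition~\ref{example}). The missing case lies in the proof of \cite[Lemma~5.2]{II}, where $\{x_1,x_2,c',d\}$ is taken to be a circuit before the alternatives are excluded. Theorem~\ref{main} keeps the hypothesis (H) and adds one ten-element outcome. Nothing true is lost, since a matroid with this outcome and no $N$-detachable pair always violates the printed statement. The exception does not arise in the final theorem of the series \cite[Theorem~1.1]{III}, which assumes that $|E(M)|\ge13$.

The original proof is the only one we know of; the related chain theorems in \cite{Williams,BST} do not keep a minor. It starts from \cite[Theorem~7.4]{I}, which rests on a study of $5$-element planes and of flans, and supplies a highly structured subset $X$ of $Y$. Separate analyses follow, according to whether $X$ contains a triad; the first of them passes through five arrangements of three triads.

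We use none of these results. Apart from textbook facts about connectivity and $2$-sums, we quote only Tutte's Triangle Lemma. The argument is shorter for three reasons.
\begin{itemize}
\item We let $X$ be any minimal dependent $3$-separating subset of $Y$. One uncrossing shows that triads cover $X$, and this takes the place of \cite[Theorem~7.4]{I} (Section~\ref{secX}).
\item Two lemmas that produce $4$-element circuits lead to a \emph{bowtie}, a dependent union of two intersecting triads, whether or not $X$ contains a triad (Section~\ref{secfind}).
\item All the outcomes come from this one $5$-element set, and those with six elements are read off from two matchings (Section~\ref{secbow}).
\end{itemize}

Several ideas are due to Brettell, Whittle, and Williams. These include passing to a minimal $3$-separating set, exploiting the triads blocked by $d$, and following the $4$-element circuits and cocircuits that obstruct candidate pairs. Lemma~\ref{sides}(ii) abstracts an argument from the proof of \cite[Theorem~4.1]{II}. The deletion pair in \ref{delete} is modelled on \cite[Lemma~4.3]{II}, and many of the pairs tried in Section~\ref{secbow} follow \cite[Lemmas~5.2 and~5.3]{II} and the treatment of flans in \cite{I}.

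\section{The particular $3$-separators}\label{sectax}

We restate the definitions of \cite[Section~2]{II} in a form that is easy to check. A \emph{$k$-circuit} is a circuit with $k$ elements, and similarly for cocircuits. A \emph{quad} is a $4$-circuit that is also a cocircuit. We often write $ab$ for the pair $\{a,b\}$.

\begin{definition}
Let $P$ be exactly $3$-separating in $M$.
\begin{enumerate}
\item $P$ is \emph{spike-like} if it can be partitioned into three or more pairs, any two of which form a quad.
\item $P$ is a \emph{double-quad $3$-separator} with associated partition $\{\{p_1,\dots,p_4\},\{q_1,\dots,q_4\}\}$ if the circuits in $P$ are the unions of two of $p_1p_2$, $p_3p_4$, $q_1q_2$, $q_3q_4$, and the cocircuits in $P$ are the unions of two of $p_1p_3$, $p_2p_4$, $q_1q_3$, $q_2q_4$.
\end{enumerate}
\end{definition}

If $r(P)=r^*(P)=5$, it suffices in (ii) that the listed sets be circuits and cocircuits. Indeed, the six corresponding hyperplanes of the rank-$3$ matroid $(M|P)^*$ cover every pair of elements, so there are no others; the dual argument applies to cocircuits.

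Now let $|P|=6$ and $r(P)=r^*(P)=4$. Suppose that $P$ is a union of circuits and a union of cocircuits, and contains no triangle or triad. Let $\cC$ and $\cD$ be the sets of pairs whose complements in $P$ are circuits and cocircuits, respectively. The complements of the circuits in $P$ are the parallel classes of the rank-$2$ matroid $(M|P)^*$. So $\cC$ is a matching, and the remaining circuits are the sets $P-x$ with $x$ unmatched. The same holds for $\cD$ and cocircuits.

\begin{definition}
Such a set $P$ is
\begin{enumerate}
\item an \emph{elongated-quad $3$-separator} if $\cC$ and $\cD$ are perfect and share exactly one edge;
\item a \emph{skew-whiff $3$-separator} if $\cC$ and $\cD$ are perfect and disjoint; and
\item a \emph{twisted cube-like $3$-separator of $M$} if $\cC$ is perfect, $|\cD|=2$, and $\cD$ forms a $4$-cycle with two edges of $\cC$.
\end{enumerate}
\end{definition}

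If $\cC$ and $\cD$ are perfect and equal, then $P$ is spike-like. Thus $P$ is a particular $3$-separator whenever both matchings are perfect.

\section{Preliminaries}

Undefined terms are as in \cite{Oxley}. A set $U$ \emph{cospans} the subsets of $\cl^*(U)$. \emph{Orthogonality} is the fact that no circuit meets a cocircuit in just one element. We use the facts in this section, and their duals, throughout.

Write $\nu(U)=|U|-r(U)$, so that $\lambda(U)=r^*(U)-\nu(U)$. The value of $\lambda(U)$ does not increase when we remove an element lying in no circuit of $U$, or add an element of $\cl(U)\cup\cl^*(U)$. It decreases when we add a new element of $\cl(U)\cap\cl^*(U)$.

A sequence of sets is \emph{expanding} if each has an element in none of its predecessors. An expanding sequence of circuits in $U$ has length at most $\nu(U)$. In particular, if $\nu(U)\le2$, then the union of two distinct circuits in $U$ contains every circuit in $U$.

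A \emph{side} of a matroid is either part of a $2$-separation. A matroid is \emph{fractured} if it is simple and cosimple but not $3$-connected. A fractured matroid has a side, and every side is dependent and codependent, so has at least three elements. By moving one element at a time, we see that the \emph{full closure} of a side (the least closed and coclosed set containing it) is again a side.

\begin{lemma}\label{sides}
Let $G$ be fractured.
\begin{enumerate}
\item Each triangle or triad lies in a fully closed side.
\item If two triangles and a $4$-cocircuit have a common element, then some fully closed side contains both triangles.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), take the full closure of a side containing two of the three elements. For (ii), let $a$ lie in the triangles $\Delta_1,\Delta_2$ and the cocircuit $C^*$. Let $A\supseteq\Delta_1$ be a fully closed side, with complement $B$. We may assume that $\Delta_2\not\subseteq A$, so $\Delta_2-a\subseteq B$. Now $C^*$ contains an element of $\Delta_1-a$ and an element of $\Delta_2-a$. Its fourth element is in $B$, as $A$ is coclosed. So the full closure of $B$ contains $a$, then $C^*$, and then $\Delta_1$.
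\end{proof}

\begin{lemma}\label{uncross}
Let $G$ be $3$-connected, and let $G\ba D$ be fractured.
\begin{enumerate}
\item No side of $G\ba D$ spans $D$ in $G$.
\item Suppose that $U\supseteq D$ is $3$-separating in $G$, that $U-D$ spans $D$, and that $|U-D|,|E(G)-U|\ge3$. Then $U-D$ contains a side of $G\ba D$.
\end{enumerate}
\end{lemma}

\begin{proof}
If a side $A$ spans $D$, then $A\cup D$ is a side of $G$. This proves (i). For (ii), let $W=E(G)-U$ and $\lambda'=\lambda_{G\ba D}$, so that $\lambda'=\lambda_G$ on subsets of $W$. Take a $2$-separation $(A,B)$ of $G\ba D$ with $|A\cap W|\ge2$. By submodularity,
\[\lambda'(B\cap U)=\lambda'(A\cup W)\le\lambda'(A)+\lambda'(W)-\lambda'(A\cap W)\le1.\]
So $B\cap U$ is a side unless $|B\cap U|\le1$. In that case $|B\cap W|\ge2$ and $|A\cap U|\ge2$, and we interchange $A$ and $B$.
\end{proof}

The next lemma is a familiar consequence of Bixby's Lemma \cite{Bixby}, but it also follows at once from the last.

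\begin{lemma}\label{guts}
Let $A$ be $3$-separating in a $3$-connected matroid $G$, and let $w\in\cl(A)-A$, where $|A|,|E(G)-(A\cup w)|\ge3$. Then $G\ba w$ is $3$-connected, or $w$ is in a triad.
\end{lemma}

\begin{proof}
Otherwise $G\ba w$ is fractured, and Lemma~\ref{uncross}(ii) gives a side $B\subseteq A$. The set $E(G)-(A\cup w)$ spans $w$, since $\lambda(A\cup w)\ge2$. So the complement of $B$ contradicts Lemma~\ref{uncross}(i).
\end{proof}

\begin{lemma}[Tutte's Triangle Lemma \cite{Tutte}]
Let $a$ and $b$ be distinct elements of a triad in a $3$-connected matroid $G$ with at least four elements. If neither $G/a$ nor $G/b$ is $3$-connected, then $a$ is in a triangle.
\end{lemma}

We keep an $N$-minor in two ways. First, if $G$ has an $N$-minor and $\{a,b\}$ is a union of circuits of $G$, then $G\ba a\cong G\ba b$, and this matroid has an $N$-minor. We call this, and its dual, \emph{switching}. The second way is the next lemma.

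\begin{lemma}\label{twosum}
Let $(A,B)$ be a $2$-separation of a connected matroid $G$ that has an $N$-minor with at most one element in $A$. Write $G=G_A\oplus_2G_B$, with basepoint $p$.
\begin{enumerate}
\item $G_B$ has an $N$-minor, and $B$ is dependent.
\item Let $C,D\subseteq A$ be disjoint. If $A-D$ spans $D$, and no circuit in $B\cup C$ meets $C$, then $G/C\ba D$ has an $N$-minor.
\end{enumerate}
\end{lemma}

\begin{proof}
Removing all but at most one element of $A$ from $G$ leaves a copy of a minor of $G_B$, possibly with a loop or coloop added. So $G_B$ has an $N$-minor. Hence $r^*(G_B)\ge2$, and $B$ is dependent. In (ii), the hypotheses ensure that $p$ is neither a coloop nor a loop of $G_A/C\ba D$. This matroid therefore has a minor that is a $2$-circuit containing $p$, and so $G/C\ba D$ has a $G_B$-minor.
\end{proof}

\section{The set $X$}\label{secX}

Until Section~\ref{secend}, we assume that (H) holds and that $M$ has no $N$-detachable pair. Put $H=M\ba d$ and $e=d'$. A set is \emph{$N$-contractible} or \emph{$N$-deletable} if contracting or deleting it, respectively, keeps an $N$-minor. These terms, like ranks, circuits and cocircuits, refer to $M$ unless we say otherwise.

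By groundedness and switching, no $N$-contractible element is in a triangle of $M$, and no $N$-deletable element is in a triad of $M$. So a triad $T$ of $H$ with an $N$-deletable element is \emph{blocked}, meaning that $T^+=T\cup d$ is a cocircuit of $M$. We also obtain the following, which we use without reference.

\begin{lemma}
If $\{x,y\}$ is $N$-deletable and lies in no $4$-cocircuit, then $M\ba x\ba y$ is fractured. If $\{x,y\}$ is $N$-contractible and lies in no $4$-circuit, then $M/x/y$ is fractured, and so is $H/x/y$ when $d\notin\{x,y\}$.
\end{lemma}

\begin{proof}
These matroids are simple and cosimple. The first two are not $3$-connected, as $\{x,y\}$ is not $N$-detachable. The sides of $M/x/y$ have at least three elements, so deleting $d$ leaves a $2$-separation.
\end{proof}

Let $Y_0=\cl^*_{H\ba e}(Y)$ and $Z_0=Z-Y_0$. Adding the elements of $Y_0-Y$ to $Y$ one at a time keeps $\lambda_{H\ba e}\le1$, and a set with this property cannot contain exactly two elements of the $N$-minor. Hence $|Z_0|\ge3$, and Lemma~\ref{twosum} applies to the $2$-separation $(Y_0,Z_0)$ of $H\ba e$.

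Choose $X\subseteq Y$ minimal subject to being dependent and $3$-separating in $H$. Let $\oX=\cl^*_H(X)$, so that $\oX\subseteq Y_0\cup e$. Let $\cT$ be the set of triads of $H$ that meet $X$, and let $V$ be their union. Note that $r^*_H(X)=\nu(X)+2\ge3$.

\begin{lemma}\label{X}\leavevmode
\begin{enumerate}
\item $X$ is a union of circuits, $|X|\ge4$, and each element of $X$ is $N$-deletable in $H\ba e$.
\item Every circuit in $\oX$ lies in $X$. Every dependent subset of $\oX$ that is $3$-separating in $H$ contains $X$.
\item Each member of $\cT$ is blocked and has at least two elements in $X$. Moreover, $X\subseteq V\subseteq\oX$.
\item No element of $\cl_H(X)-X$ is $N$-deletable in $H$.
\item If $X$ is a circuit and $|X|\ge5$, then at most two $4$-circuits in $V\cup d$ contain $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By minimality, $X$ is a union of circuits, so Lemma~\ref{twosum} gives the last assertion. Since $\lambda_{H\ba e}(Y_0)=1$, the set $Z_0$ spans at most one element of $X$. The other elements are $N$-contractible, so $X$ is not a triangle.

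(ii) If $v\in\oX-X$ lay in a circuit in $\oX$, then $\lambda_H(\oX)<\lambda_H(\oX-v)\le2$, although $\oX$ avoids $Z_0$. For the second assertion, the union of the circuits in the given set is a dependent $3$-separating subset of $X$, so it equals $X$.

(iii) By (i) and orthogonality, only $X\subseteq V$ needs proof. If $x\in X$ is in no triad of $H$, then $H\ba x$ is fractured. Lemma~\ref{uncross}(ii) gives a side $B\subseteq X-x$. But $B$ is dependent and $\lambda_H(B)\le2$, contrary to minimality.

(iv) Such an element $w$ is in a triad of $H$, by Lemma~\ref{guts}. This triad meets $X$, by orthogonality. So $w\in\oX$, contrary to (ii).

(v) As $\nu(V\cup d)\le2$, any two such circuits cover $X$. Three would cover each element of $X$ twice, giving $2|X|\le9$.
\end{proof}

\begin{lemma}\label{pairs}
Let $t\in T\in\cT$ and $x\in\oX-(T\cup e)$. Then $\{x,t\}$ is $N$-contractible in $H$. Indeed, if $z\in X-\{x,t\}$, and either $z\in T$ or $t\ne e$, then $H/x/t\ba z$ has an $N$-minor.
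\end{lemma}

\begin{proof}
A circuit in $Z_0\cup\{x,t\}$ avoids $t$, by orthogonality with $T$. It then avoids $x$, which lies in a cocircuit of $H$ contained in $\oX$. So Lemma~\ref{twosum} applies when $t\ne e$. If $t=e$ and $T=\{e,z,z'\}$, then $H\ba z/x/e\cong H\ba z/x/z'$, and we use the previous case. A suitable $z$ exists because $|T\cap X|\ge2$.
\end{proof}

In particular, every element of $V$ is $N$-contractible. Thus \emph{no triangle of $M$ meets $V$, and no triad of $M$ meets $X$}.

\begin{lemma}\label{single}
If $x\in V$ and $r^*_H(X-x)\ge3$, then $H/x$ is $3$-connected.
\end{lemma}

\begin{proof}
For $x\notin X$, use Lemma~\ref{guts}. Let $x\in X$. Then $\lambda_H(X-x)\ge3$: by minimality if $X-x$ is dependent, and by hypothesis if not. So $X-x$ cospans $x$. If $H/x$ is not $3$-connected, it is fractured and has a side $B\subseteq X-x$, by Lemma~\ref{uncross}(ii). Now $B\cup x$ is dependent and $3$-separating in $H$, so $B=X-x$. But $\lambda_{H/x}(X-x)\ge2$.
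\end{proof}

\begin{lemma}\label{coclosed}
Each $T\in\cT$ is coclosed in $H$. In particular, distinct members of $\cT$ share at most one element.
\end{lemma}

\begin{proof}
Suppose that $S=\cl^*_H(T)$ has at least four elements. All its $3$-element subsets are triads of $H$. By Lemma~\ref{X}(iii), $|S-X|\le1$, and all these triads are blocked. So a circuit that meets $S$ has at least three elements in $S\cup d$.

As $X\not\subseteq S$, some $R\in\cT$ has two elements outside $S$. Since $|X|\ge4$ and $r^*_H(X)\ge3$, one of them, $x$, has $r^*_H(X-x)\ge3$. Then $H/x$ is $3$-connected. Let $s\in S-R$; there are at least three choices. The pair $\{x,s\}$ is $N$-contractible, by Lemma~\ref{pairs} (applied to $R$ if $x=e$). A triad in $S-s$ cospans $s$, so $H/x/s$ is not fractured, by Lemmas~\ref{sides}(i) and~\ref{uncross}(i). Hence $\{x,s\}$ lies in a $4$-circuit, which is contained in $S\cup\{x,d\}$.

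Either one of these circuits avoids $d$, or two are distinct and we can eliminate $d$. So $S\cup x$ is dependent. Having corank three in $H$, it is $3$-separating, and therefore contains $X$. This contradicts the choice of $x$.
\end{proof}

\subsection*{Two key lemmas}

Let $T$ be a blocked triad of $H$, not necessarily in $\cT$. An element $x\in E(H)-T$ is \emph{free for $T$} if $H/x$ is $3$-connected and $\{x,t\}$ is $N$-contractible for each $t\in T$.

\begin{lemma}\label{key}
Let $R$ and $T$ be blocked triads of $H$, and let $x\notin R$ be free for $T$. Then $\{x,t\}$ lies in a $4$-circuit for each $t\in T-R$.
\end{lemma}

\begin{proof}
Suppose not, and let $T=\{t,t_1,t_2\}$. Since $H/x/t$ is fractured, Tutte's Triangle Lemma shows that $H/x/t_i$ is $3$-connected for $i=1,2$. So $\{x,t_i\}$ lies in a $4$-circuit, which must contain $d$. Thus $M/x/t$ has triangles containing $\{d,t_1\}$ and $\{d,t_2\}$, as well as the cocircuit $R^+$. By Lemma~\ref{sides}(ii), it has a side $A\supseteq\{d,t_1,t_2\}$. Then $A-d$ is a side of $H/x/t$ that cospans $t$ in $H/x$, contrary to Lemma~\ref{uncross}(i).
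\end{proof}

\begin{lemma}\label{three}
Let $R,S,T$ be blocked triads of $H$ such that $S-R=\{s_1,s_2\}$ and $T-R=\{t_1,t_2\}$ are disjoint pairs, and $s_1,s_2$ are free for $T$. Suppose that $K=\{s_1,s_2,t_1,t_2\}$ is not a circuit. Then $R$, $S$, and $T$ have a common element $u$. Moreover, there are circuits $\{s_i,t_j\}\cup\pi_{ij}$ for $i,j\in\{1,2\}$, where the $\pi_{ij}$ are, in some order, the four pairs with one element in $\{u,d\}$ and one in $R-u$.
\end{lemma}

\begin{proof}
The elements of $K$ are in no triangles, so $K$ is independent. By Lemma~\ref{key}, each $\{s_i,t_j\}$ lies in a $4$-circuit. This circuit is not $K$, so by orthogonality it is $\{s_i,t_j\}\cup\pi_{ij}$ for a pair $\pi_{ij}\subseteq R^+$ that meets both $S^+$ and $T^+$. The four pairs are distinct: otherwise, eliminating an element of a repeated pair and using orthogonality with $R^+$ gives a circuit in $K$.

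As $K$ avoids the cocircuit $R^+$, we have $\nu(K\cup R^+)\le3$. Any three of the four circuits can be ordered to form an expanding sequence, so their union contains the fourth. Hence the graph on $R^+$ with edges $\pi_{ij}$ has no vertex of degree one, and so is a $4$-cycle. Its two edges that avoid $d$ each contain $R\cap S$ and $R\cap T$. Both these sets therefore consist of the vertex opposite $d$.
\end{proof}

\section{Finding a bowtie}\label{secfind}

A \emph{bowtie} is a dependent set $S\cup T$, where $S,T\in\cT$ and $|S\cap T|=1$.

\begin{theorem}\label{bowtie}
There is a bowtie.
\end{theorem}

\begin{proof}
Suppose not. Then $r^*_H(X-x)\ge3$ for all $x\in V$. Otherwise $X-x$ is a triad, by Lemma~\ref{coclosed}, and forms a bowtie with a triad through $x$. By Lemmas~\ref{pairs} and~\ref{single}, an element $x\in V-T$ is now free for $T\in\cT$ if $x\ne e$, and also if $x$ lies in a member of $\cT$ disjoint from $T$.

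\begin{claim}\label{star}
No element lies in three members of $\cT$.
\end{claim}

\begin{subproof}
Suppose $u$ lies in $R$, $S$, and $T$, and call $R-u$, $S-u$, and $T-u$ the \emph{legs}. Of any two legs, one avoids $e$. By Lemma~\ref{three}, each of the twelve pairs that meet two legs lies in a circuit consisting of one element from each leg and an \emph{apex}, $u$ or $d$.

Two such circuits with the same apex share no other element. If they did, eliminating the apex would give a circuit that has at most one element in some leg, and so lies in the other two legs. Covering twelve pairs therefore takes two circuits with each apex, with no pair covered twice. But a circuit with apex $d$ shares two elements with one of the two circuits with apex $u$.
\end{subproof}

\begin{claim}\label{corank}
$r^*_H(X)\ge4$.
\end{claim}

\begin{subproof}
Suppose that $r^*_H(X)=3$, so $X$ is a circuit. As $V$ is not a bowtie, $|V|\ge6$. We first observe the following.
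\begin{enumerate}[label=$(\ast)$]
\item If $X\subseteq U\subseteq V$ and $|U|\ge6$, then the pairs $xy\subseteq U$ lying in a circuit $\{d,x,y,w\}$ with $w\notin U$ form a matching.
\end{enumerate}
Suppose $xy$ and $xy'$ are two such pairs, and let $I=U-\{x,y,y'\}$. As $I$ meets $X$ and $|I|\ge3$, we have $r^*_M(I)\ge3$. By orthogonality, $y\notin\cl^*_M(I)$ and $y'\notin\cl^*_M(I\cup y)$. So $r^*_M(U)\ge5$, although $r^*_H(U)=3$. This proves $(\ast)$.

Assume that $|X|\ge5$. Consider a pair $xy\subseteq X$ for which $X-\{x,y\}$ is not a triad of $H$. By Lemma~\ref{coclosed}, $X-\{x,y\}$ cospans $\{x,y\}$ in $H$. So $\{x,y\}$ is $N$-contractible in $H$, by Lemma~\ref{twosum}. In $H/x/y$, the set $X-\{x,y\}$ is a circuit of corank three, so it contains no dependent side. By Lemma~\ref{uncross}(ii), $\{x,y\}$ lies in a $4$-circuit. If this circuit avoids $d$, then it has a third element in $X$, and switching shows that its fourth element contradicts Lemma~\ref{X}(iv). So it contains $d$.

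By Lemma~\ref{X}(v), and $(\ast)$ with $U=V$, there are at most $6+\lfloor|X|/2\rfloor$ such pairs. But there are $\binom{|X|}2$ of them when $|X|\ge6$. There are at least nine when $|X|=5$, as $X$ then contains at most one triad of $H$. Both cases are contradictory.

So $|X|=4$, and each member of $\cT$ meets $X$ in a pair. These pairs cover $X$, and no three share an element, so two of them partition $X$. Thus there are $S=\{s_1,s_2,s\}$ and $T=\{t_1,t_2,t\}$ in $\cT$ with $X=\{s_1,s_2,t_1,t_2\}$, and $s\ne t$ as there is no bowtie. By Lemma~\ref{guts}, applied to $X-s_i$ and $t$ in $H/s_i$, the pair $\{s_i,t\}$ lies in a $4$-circuit. This circuit contains $d$, by orthogonality and Lemma~\ref{X}(ii).

By $(\ast)$, the set $S\cup T\cup d$ contains a $4$-circuit $C\supseteq\{d,t,s_i\}$ for some $i$. Symmetrically, it contains a $4$-circuit $C'\supseteq\{d,s,t_j\}$ for some $j$. Since $\nu(S\cup T\cup d)\le2$, each of the distinct circuits $X,C,C'$ lies in the union of the other two. So $s\in C$ and $t\in C'$, and then $X\subseteq\{d,s,t,s_i,t_j\}$; a contradiction.
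\end{subproof}

\begin{claim}\label{shape}
There are disjoint $S,T\in\cT$ such that either
\begin{enumerate}[label=\rm(\Roman*)]
\item $X\subseteq S\cup T$, or
\item $X-(S\cup T)=\{q\}$, where $q$ lies in a member of $\cT$ meeting both $S$ and $T$.
\end{enumerate}
\end{claim}

\begin{subproof}
If two members of $\cT$ cover $X$, then they are disjoint and (I) holds. Assume otherwise. Then the union of any two members has rank at least five, by Lemma~\ref{X}(ii). If every two members meet, then \ref{star} implies that any two cospan $V$ in $H$, contrary to \ref{corank}. So there are disjoint $S,T\in\cT$, and $S\cup T$ contains at most one circuit.

Let $R$ be a third member, and suppose it avoids $S$. By orthogonality, some $s\in S$ lies in no $4$-circuit in $S\cup T$. For each $t\in T-R$, Lemma~\ref{key} gives a $4$-circuit containing $\{s,t\}$. By orthogonality, it contains $d$, and hence meets $R$. So $R\cup\{d,s\}$ spans $T$. As $s\notin\cl(R\cup T)$, we get $r(R\cup T)\le4$; a contradiction.

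So $R$ meets $S$ and, by symmetry, $T$. By Lemma~\ref{three}, $(S\cup T)-R$ is a circuit. This determines $R$, and (II) follows.
\end{subproof}

Now $r^*_H(X)=r^*_H(S\cup T)=4$, so $\nu(X)=2$. As there is no bowtie, every circuit in $X$ meets both $S$ and $T$, and so has at least two elements in each. Each element is avoided by some circuit in $X$. It follows that $S\cup T\subseteq X$, and that no two elements of $S$, or of $T$, are in series in $H|X$. Call a pair $xy$ with $x\in S$ and $y\in T$ \emph{basic} if it is not a series pair of $H|X$; that is, if $X-\{x,y\}$ is a basis of $X$. The non-basic pairs form a matching between $S$ and $T$.

\begin{claim}\label{delete}
Each basic pair $xy$ lies in a $4$-cocircuit that has at least three elements in $X$, and exactly one element outside $S\cup T\cup d$. In case {\rm(II)}, this element is $q$.
\end{claim}

\begin{subproof}
The pair is $N$-deletable, by Lemma~\ref{twosum}. Suppose it lies in no $4$-cocircuit. Then $M\ba x\ba y$ has a fully closed side $A\supseteq S^+-x$, with complement $B$. If $A$ meets $T$, then it contains $X-\{x,y\}$, contrary to Lemma~\ref{uncross}(i). So $T-y\subseteq B$. Then $d\notin\cl(A-d)$, and $(A-d,B)$ is a $1$-separation of $G=H\ba x\ba y$.

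Let $W=E(H)-X$. Since $\lambda_G=\lambda_H$ on subsets of $W$, we have
\[\lambda_H(W\cap A)+\lambda_H(W\cap B)=\lambda_H(W)=2.\]
As $|W|\ge3$, one of $A-d$ and $B$ avoids $W$. It is then independent, and so consists of coloops of $G$. Hence $\{x,y\}$ cospans $S$ or $T$ in $H$, contrary to $r^*_H(S\cup T)=4$.

So there is a $4$-cocircuit $C^*\supseteq\{x,y\}$. It has a third element $z\in X$, by orthogonality. The only cocircuits of $H$ in $S\cup T$ are $S$ and $T$, so $C^*\not\subseteq S\cup T\cup d$. It remains to show that $C^*\subseteq X\cup d$ in case (II).

By Lemma~\ref{key}, each $s\in S$ lies in a $4$-circuit with $q$. If this circuit avoids $d$, then it has a second element of $S$, and its fourth element is outside $X$. Switching in $H/q/s$ then contradicts Lemma~\ref{X}(iv). By symmetry and orthogonality, each element of $S\cup T$ lies in a circuit $\{d,q,s,t\}$ with $s\in S$ and $t\in T$. No two of these share an element of $S\cup T$, or eliminating $d$ and using orthogonality gives a triangle in $X$. So there are three such circuits, and their pairs $st$ partition $S\cup T$.

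Eliminating $d$ from two of them shows that the third pair is not basic. Hence $x$ and $y$ lie in different circuits. Whether or not $z=q$, one of the three circuits meets $\{x,y,z\}$ exactly once, so it contains the fourth element of $C^*$.
\end{subproof}

Call the element $w$ outside $S\cup T\cup d$ in \ref{delete} a \emph{witness} for $xy$. It lies in $\cl^*_H(S\cup y)$ or in $\cl^*_H(T\cup x)$. For a fixed $w$, the first holds for at most one $y\in T$, since $S$ is coclosed and $r^*_H(S\cup T)=4$. Likewise the second holds for at most one $x\in S$. Some basic pair avoids both these elements, so there are two distinct witnesses $w$ and $w'$. Thus (I) holds, and $w,w'\in\oX-X$.

Say $w'\ne e$, and let $\{x,y,z,w\}$ be the cocircuit for $w$. As in the proof of Lemma~\ref{pairs}, no circuit in $Z_0\cup\{z,w'\}$ meets $\{z,w'\}$. So $M\ba x\ba y/z/w'$ has an $N$-minor, by Lemma~\ref{twosum}. By switching, $\{w,w'\}$ is $N$-contractible. Two applications of Lemma~\ref{guts} show that $H/w/w'$ is not fractured, so $\{w,w'\}$ lies in a $4$-circuit. This circuit meets $X\cup d$, which cospans $w$ in $M$. By orthogonality with $S^+$ and $T^+$, its other two elements are in $X$. This contradicts Lemma~\ref{X}(ii).
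\end{proof}

\section{Life in a bowtie}\label{secbow}

Fix a bowtie $F=S\cup T$, with $S\cap T=\{u\}$. It is $3$-separating in $H$, so it contains $X$. Thus $r^*_H(F)=3$, $r(F)=4$, and $X$ is the only circuit in $F$. As $|X|\ge4$, we can choose labels, interchanging $S$ and $T$ if necessary, so that
\[T=\{c,z_1,z_2\},\qquad S-T=\{s_1,s_2\},\qquad F-c\subseteq X.\]
Call any such labelling \emph{admissible}. Put $P=F\cup d$ and $W=E(M)-P$. Then $r^*_M(P)=4$, $\cl^*_M(P)=\oX\cup d$, and $Z_0\subseteq W$.

\begin{lemma}\label{prep}
Let $i\in\{1,2\}$.
\begin{enumerate}
\item $H/c/s_i\ba z$ has an $N$-minor for $z\in\{z_1,z_2\}$, and also for $z=s_{3-i}$ when $c\in X$.
\item $\{c,s_i\}$ lies in a $4$-circuit.
\item $|W|\ge4$.
\item $M\ba z$ is $3$-connected for each $z\in X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from Lemma~\ref{pairs}. The triangle $\{s_{3-i},z_1,z_2\}$ of $H/c/s_i$ cospans $\{c,s_i\}$ in $H$, so Lemmas~\ref{sides}(i) and~\ref{uncross}(i) give (ii).

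If (iii) fails, then $W=Z_0$ is a triangle and $N\cong U_{2,4}$, by Lemma~\ref{twosum}(i). The matroid $H/c/s_1$ has rank two, and has triangles $W$ and $\{s_2,z_1,z_2\}$. In it, $s_2$ is parallel to no element of $W$, by orthogonality with $T$ and since no triangle meets $X$. So some $a\in W$ is parallel to none of $s_2,z_1,z_2$. Then $W-a$ is $N$-deletable, so $W$ is not $N$-grounded.

For (iv), the labelling of $T$ plays no role, so we may assume by symmetry that $z\in T$. Suppose that $M\ba z$ is fractured. Take a fully closed side $A\supseteq T^+-z$, with complement $B$. As $A$ does not span $z$, we have $s_1,s_2\in B$. Since $H\ba z$ is connected, $d\in\cl(A-d)$. So $u\in A$, by orthogonality with $S^+$, and $z\ne u$.

Now $A-d$ properly contains $T-z$, as $A$ is not a triangle. By Lemma~\ref{coclosed}, it has corank at least two in $H\ba z$, so it is dependent, and $|A-d|\ge4$. But $B$ cospans $T-z$ in $H\ba z$. So $B\cup(T-z)$ is a side of $H\ba z$ that spans $z$, contradicting the $3$-connectivity of $H$.
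\end{proof}

Note also that $H/s_i$ is $3$-connected, by Lemmas~\ref{single} and~\ref{coclosed}.

\subsection*{A circuit that avoids $d$}

\begin{lemma}\label{avoid}
Suppose that a $4$-circuit of $H$ contains $\{c,s_i\}$ for some $i$. Then $X=F-c$, and either
\begin{enumerate}
\item there is a set $Q\supseteq\{c,d\}$ such that $X\cup Q$ is a double-quad $3$-separator with associated partition $\{X,Q\}$; or
\item $|E(M)|=10$, $N\cong U_{2,4}$, $Y$ is a quad, and $E(M)-Y$ is a skew-whiff $3$-separator.
\end{enumerate}
\end{lemma}

\begin{proof}
By orthogonality, we may take the circuit to be $\{c,s_1,z_1,w\}$, where $w\in W$. By Lemma~\ref{pairs}, $H/s_1/z_1\ba z_2$ has an $N$-minor, and by switching we may go on to delete $w$ or $c$. So $w$ is in a blocked triad $T'$ of $H$, by Lemmas~\ref{guts} and~\ref{prep}(iii). As $w\notin\oX$ by Lemma~\ref{X}(ii), this triad avoids $X$. By orthogonality, $c\notin X$ and $T'=\{c,w,c'\}$ with $c'\in W$. Let $Q=T'\cup d$. We have $c'\notin\cl(F)$, for otherwise $\lambda_H(F\cup\{w,c'\})\le1$.

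Since $z_1$ is a coloop of $H\ba z_2\ba c$, the matroid $M\ba T^+$ has an $N$-minor. By switching, so does $M\ba T^+/s_i/v$, for $i\in\{1,2\}$ and $v\in\{w,c'\}$. Any one element of the cocircuit $T^+$ may be contracted instead of deleted. Hence $s_1$ and $s_2$ are free for $T'$, and $\{c,c'\}$ and $\{d,w\}$ are $N$-contractible.

Apply Lemma~\ref{three} with $(T,S,T')$ in place of $(R,S,T)$. As $c'\notin\cl(F)$, the set $\{s_1,s_2,w,c'\}$ is not a circuit. So $u=c$, and the two resulting circuits through $c'$ contain $d$. Relabelling $z_1$ and $z_2$ if necessary, we obtain circuits
\[\{s_1,z_1,c,w\},\quad\{s_2,z_2,c,w\},\quad\{s_1,z_j,c',d\},\quad\{s_2,z_{3-j},c',d\}\]
for some $j\in\{1,2\}$. Thus $U=X\cup Q$ has rank five. It contains the cocircuits $S^+$, $T^+$, and $Q$, and misses at least two elements, so $r^*_M(U)=5$ and $\lambda_M(U)=2$.

The pair $\{w,z_2\}$ is $N$-deletable, as above. A fully closed set of $M\ba w\ba z_2$ containing $T^+-z_2$ contains $c'$, then one of $s_1,s_2$, then the other; so it spans $\{w,z_2\}$. Hence there is a $4$-cocircuit $C^*\supseteq\{w,z_2\}$.

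Suppose that $j=1$. Each $Q\cup\{s_i,z_i\}$ has rank at most four, so $r(Q)\le3$ by submodularity. As $w$ and $c'$ are in no triangles, $Q$ is a quad. Eliminating $d$ from $S^+$ and $T^+$, and using orthogonality with $Q$, shows that $X$ is a quad too. By orthogonality, $C^*\subseteq U$. As $U$ contains no expanding sequence of four cocircuits, the sequences $(S^+,T^+,C^*,Q)$ and $(S^+,Q,C^*,T^+)$ show that $C^*=\{z_1,z_2,w,c'\}$. Interchanging $S$ and $T$, we see that $\{s_1,s_2,w,c'\}$ is also a cocircuit. So (i) holds.

Suppose that $j=2$. Then $Q$ is independent, for otherwise $\{s_1,c,w,d\}$ spans $U$. If $\{c,c'\}$ lies in no $4$-circuit, then $M/c/c'$ is fractured, with triangles
\[\{s_1,z_1,w\},\quad\{s_2,z_2,w\},\quad\{s_1,z_2,d\},\quad\{s_2,z_1,d\}.\]
A fully closed side containing the first triangle contains all or none of $s_2,z_2,d$. So it, or the full closure of its complement, contains $U-\{c,c'\}$ and cospans $\{c,c'\}$; a contradiction.

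So $\{c,c'\}$ lies in a $4$-circuit. As $X$ is the only circuit in $X\cup\{c,c'\}$, orthogonality with $S^+$ and $T^+$ shows that it is $\{c,c',d,a\}$ for some $a$. Here $a\ne w$, and $a\notin X$ since $X\cup\{c',d\}$ does not span $c$. Thus $a\notin U$. The permutation $(c\,d)(w\,c')(z_1\,z_2)$ preserves the circuits and cocircuits just used, so there is also a circuit $\{c,d,w,b\}$ with $b\notin U$. As $Q$ is independent, $a\ne b$.

The cocircuit $C^*$ has a second element in $X$, and meets $\{c,d,b\}$. By orthogonality with $\{c,c',d,a\}$, it contains $b$. So $U$ both spans and cospans $b$, whence $\lambda_M(U\cup b)\le1$ and $E(M)=U\cup\{a,b\}$. Now $r(M)=5$, and $W=\{w,c',a,b\}$ has rank three and contains no triangle, so it is a circuit. As $Z_0$ is dependent, $Z_0=W$, so $e=c$ and $Y=X$. Also $N\cong U_{2,4}$, since $M\ba T^+/s_1/w$ has four elements.

The set $E(M)-X$ is spanned by $Q$, so $X$ is a quad. The unions of two of $cd$, $wb$, $c'a$ are circuits. The unions of two of $cw$, $c'd$, $ab$ are $Q$ and the complements of the rank-$4$ sets $X\cup\{c,w\}$ and $X\cup\{c',d\}$, so they are codependent. They contain no triads, as $c$, $w$, and $d$ are $N$-deletable and $\{c',a,b\}$ meets $\{c,d,w,b\}$ once. So they are cocircuits, and (ii) holds.
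\end{proof}

\subsection*{Circuits through $d$}

For the rest of this section, assume that the hypothesis of Lemma~\ref{avoid} fails for every admissible labelling. By Lemma~\ref{prep}(ii), there are circuits $C_i=\{c,d,s_i,v_i\}$ for $i=1,2$. By switching,
\begin{equation}\label{switch}
M/c/s_i\ba v_i\ba z\text{ has an $N$-minor}
\end{equation}
for each $z\ne v_i$ allowed in Lemma~\ref{prep}(i).

\begin{lemma}\label{span}
$d\in\cl(F)$.
\end{lemma}

\begin{proof}
Suppose not. Then $r(P)=5$ and $v_1,v_2\in W$. Eliminating $d$ from $C_1$ and $C_2$, and using orthogonality with $T$, shows that $\{s_1,s_2,v_1,v_2\}$ is a $4$-circuit.

A fully closed set of $M\ba z_j\ba v_i$ containing $T^+-z_j$ contains all or none of $s_1,s_2,v_{3-i}$, because of $S^+$ and $C_{3-i}$. These three elements span $v_i$, and $M\ba z_j$ is $3$-connected, so $M\ba z_j\ba v_i$ is not fractured. By \eqref{switch}, there is a $4$-cocircuit $C^*_{ij}\supseteq\{v_i,z_j\}$ for all $i,j\in\{1,2\}$.

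\begin{claim}\label{ten}
$W$ is a circuit $\{v_1,v_2,y_1,y_2\}$, and $\{y_1,y_2\}$ forms a circuit with two elements of $X$.
\end{claim}

\begin{subproof}
First let $c=u$, as we may arrange when $|X|=5$. Interchanging $S$ and $T$ gives circuits $\{c,d,z_j,y_j\}$ and $\{z_1,z_2,y_1,y_2\}$ with $y_1,y_2\in W$. Here $y_j\ne v_i$, since $\{c,d,s_i,z_j\}$ is independent. By orthogonality, $C^*_{ij}$ cannot contain exactly one of $c$ and $d$, as it would meet four disjoint pairs. Nor can it contain both, because of $\{s_1,s_2,v_1,v_2\}$. So $C^*_{ij}=\{s_i,v_i,z_j,y_j\}$.

The ten-element set $P\cup\{v_1,v_2,y_1,y_2\}$ is spanned by $P$ and cospanned by $P\cup v_1$, so it has $\lambda_M=0$ and equals $E(M)$. Hence $r(M)=5$ and $r(W)=3$. By orthogonality with the $C^*_{ij}$, the set $W$ contains no triangle, and the claim holds.

We may now assume that $X=F-c$ and $u=z_1$. If $v_i\notin\oX$, then $C^*_{ij}$ has a second element in $W$, and by orthogonality its remaining element lies in $X\cap C_i=\{s_i\}$. By Lemma~\ref{X}(ii), we may assume that $v_1\notin\oX$. So $C^*_{11}=\{s_1,v_1,z_1,y_1\}$, where $y_1\in W$, and $y_1\ne v_2$ by orthogonality with $C_2$.

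By \eqref{switch} and switching, $\{c,y_1\}$ is $N$-contractible. It lies in a $4$-circuit $D$. Otherwise, Lemma~\ref{sides}(ii), applied to $C_1-c$, $C_2-c$, and $S^+$, gives a fully closed side of $M/c/y_1$; this contains $X\cup\{d,v_1\}$ and so cospans $\{c,y_1\}$. By our standing assumption and orthogonality with $S^+$, $T^+$, and $C^*_{11}$, the pair $D-\{c,y_1\}$ is $z_1d$, $z_2v_1$, or $s_1d$. In the last case, eliminating $d$ from $D$ and $C_1$ gives a circuit in $\{c,s_1,v_1,y_1\}$, contrary to orthogonality with $T$ and $S$. So $D$ contains some $z_j$, and avoids $s_2$ and $v_2$.

If $v_2\notin\oX$, then $C^*_{2j}=\{s_2,v_2,z_j,y_1\}$, by orthogonality with $D$. In any case, the nine-element set $P\cup\{v_1,v_2,y_1\}$ is cospanned by $P\cup y_1$ and spanned by $P$, so it has $\lambda_M\le1$. Thus $W=\{v_1,v_2,y_1,y_2\}$ for some $y_2$, and again $r(M)=5$ and $r(W)=3$. No triangle contains $y_1$, and $W-y_1$ meets $C^*_{11}$ once, so $W$ is a circuit.

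It follows that $Z_0=W$ and $e=c$. As $r(X\cup\{v_1,v_2\})\le4$, the set $T'=\{c,y_1,y_2\}$ is a triad of $H$; it is blocked, as $c$ is $N$-deletable. By Lemma~\ref{twosum} and switching, each $H\ba c/s_i/y_k$ has an $N$-minor, so $s_1$ and $s_2$ are free for $T'$. As $S$ and $T'$ are disjoint, Lemma~\ref{three} shows that $\{s_1,s_2,y_1,y_2\}$ is a circuit.
\end{subproof}

By \ref{ten}, $Z_0=W$ and $Y_0=X$. Consider the part of the $2$-sum $H\ba e$ with ground set $W\cup p$. It has circuits $W$, $\{p,v_1,v_2\}$, and $\{p,y_1,y_2\}$, so it is the parallel connection of two triangles. This matroid has no $N$-minor, contrary to Lemma~\ref{twosum}(i).
\end{proof}

\begin{lemma}\label{six}
We have $X=F-c$, and $P$ is a spike-like, elongated-quad, or skew-whiff $3$-separator of $M$, or a twisted cube-like $3$-separator of $M$ or $M^*$.
\end{lemma}

\begin{proof}
By Lemma~\ref{span}, $r(P)=r^*_M(P)=4$, so $P$ is exactly $3$-separating, and no element of $W$ is both spanned and cospanned by $P$. Every $3$-element subset of $P$ meets $X$, so $P$ contains no triangle or triad of $M$.

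\begin{claim}\label{inner}
$C_1\cup C_2\subseteq P$.
\end{claim}

\begin{subproof}
Suppose that $v_1\in W$, say, and let $z$ be as in Lemma~\ref{prep}(i) with $i=1$. By \eqref{switch}, and Lemma~\ref{guts} applied to $P-z$ in $M\ba z$, the pair $\{v_1,z\}$ lies in a $4$-cocircuit. This has a second element in $W$, as $P$ does not cospan $v_1$. By orthogonality, its remaining element $z'$ lies in $X\cap\{c,s_1\}$, and each circuit in $P$ contains both or neither of $z$ and $z'$.

There are more choices for $z$ than for $z'$. So some three elements lie in exactly the same circuits in $P$. As $\nu(P)=2$, some circuit in $P$ avoids one, and hence all, of them. This circuit has at most three elements; a contradiction.
\end{subproof}

If $|X|=5$, then eight pairs occur as $\{c,s_i\}$ in admissible labellings. By \ref{inner} and Lemma~\ref{X}(v), at most six can. So $X=F-c$.

The matchings $\cC$ and $\cD$ of Section~\ref{sectax} are now defined. We have $cd\in\cC$, and $P-C_i$ is an edge of $\cC$ inside $X-s_i$. So either $\cC$ is perfect, or $\cC=\{cd,z_1z_2\}$. If $u=c$, then interchanging $S$ and $T$ shows that $\cC$ is perfect. The matching $\cD$ contains $s_1s_2$ and $T-u$, and is perfect exactly when $ud\in\cD$.

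Suppose $\cD$ is perfect. If $\cC$ is too, we are done. If not, then $u\ne c$, and $P$ is a twisted cube-like $3$-separator of $M^*$. So assume that $ud\notin\cD$. If $u=c$ and $z_1z_2\notin\cC$, then $P$ is a twisted cube-like $3$-separator of $M$. We show that the remaining cases are impossible. Note that if $c\ne e$, then $Y_0\supseteq F$ spans $d$, so Lemma~\ref{twosum} applies to the $2$-separation $(Y_0\cup d,Z_0)$ of $M\ba e$.

There is an $N$-deletable pair $s_2t\notin\cC$ with $t\in T-u$. Indeed, if $u=c$ and $z_1z_2\in\cC$, then $v_1=s_2$, and we take $t=z_1$ and use \eqref{switch}. If $u\ne c$, we take $t=c$, and use Lemma~\ref{X}(i) when $c=e$ and Lemma~\ref{twosum} in $M\ba e$ otherwise. Since $P-\{s_2,t\}$ is a basis of $P$, Lemma~\ref{uncross}(ii) shows that $\{s_2,t\}$ lies in a $4$-cocircuit. This is neither $S^+$ nor $T^+$, so by orthogonality it is $\{s_2,t,q,v\}$ with $q\in P$ and $v\in W\cap\oX$.

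Next, $\{x,v\}$ is $N$-contractible for some $x\in\{u,d\}$. If $v\ne e$, take $x=u$ and use Lemma~\ref{pairs}. If $v=e$, take $x\in\{u,d\}-q$. As $xq\notin\cD$, the set $P-\{x,q\}$ cospans $\{x,q\}$. So Lemma~\ref{twosum}, applied in $M\ba e$, shows that $M\ba s_2\ba t/q/x$ has an $N$-minor, and we switch $q$ with $v$.

As $v\notin\cl(P)$, a $4$-circuit containing $\{x,v\}$ has at most two elements in $P$. But $x$ is unmatched in $\cD$, so any four elements of $P-x$ cospan $x$. Hence there is no such circuit, and by Lemma~\ref{uncross}(ii), applied to $P\cup v$, the matroid $M/x/v$ has a side contained in $P-x$. This side is codependent, so it equals the cocircuit $P-x$. But $\lambda_{M/x/v}(P-x)=3+4-5=2$; a contradiction.
\end{proof}

\section{Conclusion}\label{secend}

Outcomes (i) and (ii) below are those of \cite[Theorem~6.1]{II}, with the added information that $|X|=4$.

\begin{theorem}\label{main}
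Let $N$ be a $3$-connected minor of a $3$-connected matroid $M$, with $|E(N)|\ge4$, and suppose that {\rm(H)} holds. Then one of the following holds.
\begin{enumerate}
\item $M$ has an $N$-detachable pair.
\item There are a $4$-element set $X\subseteq Y$ and an element $c\in\cl^*_{M\ba d}(X)-X$ such that
\begin{enumerate}[label=\rm(\alph*)]
\item $X\cup\{c,d\}$ is a skew-whiff, spike-like, or elongated-quad $3$-separator of $M$;
\item $X\cup\{c,d\}$ is a twisted cube-like $3$-separator of $M$ or $M^*$; or
\item for some distinct $a,b\notin X\cup\{c,d\}$, the set $X\cup\{a,b,c,d\}$ is a double-quad $3$-separator of $M$ with associated partition $\{X,\{a,b,c,d\}\}$.
\end{enumerate}
\item $|E(M)|=10$, $N\cong U_{2,4}$, $Y$ is a quad of $M$, and $E(M)-Y$ is a skew-whiff $3$-separator of $M$.
\end{enumerate}
\end{theorem}

\begin{proof}
If (i) fails, then Theorem~\ref{bowtie} gives a bowtie. If the hypothesis of Lemma~\ref{avoid} holds for some admissible labelling, then (ii)(c) or (iii) holds. Otherwise Lemma~\ref{six} gives (ii)(a) or (ii)(b).
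\end{proof}

When (iii) holds, (ii) fails, even without the requirement that $|X|=4$. Indeed, (ii) would force $X=Y$, and $E(M)-Y$ would then contain a $4$-element $3$-separating set. But a skew-whiff $3$-separator contains no triangle, triad, or quad.

It remains to show that (iii) is needed. In our example, every pair lies in a $4$-circuit and a $4$-cocircuit. Matroids with this property were studied by Miller \cite{Miller}, and we do not claim that the matroid itself is new.

\begin{proposition}\label{example}
Outcome {\rm(iii)} cannot be omitted from Theorem~\ref{main}.
\end{proposition}

\begin{proof}
Let $M$ be represented over $\mathrm{GF}(4)=\{0,1,\omega,\omega^2\}$ by
\[
\begin{array}{cccccccccc}
c&w&c'&d&s_1&s_2&z_1&z_2&a&b\\\hline
1&0&0&0&0&1&1&0&\omega&\omega^2\\
0&1&0&0&0&1&1&0&0&1\\
0&0&1&0&0&1&0&1&1&0\\
0&0&0&1&0&1&0&1&\omega&\omega^2\\
0&0&0&0&1&1&1&1&0&0
\end{array}
\]
Put $Y=\{s_1,s_2,z_1,z_2\}$ and $Z=\{w,c',a,b\}$, and consider the table
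\[
\begin{array}{c|c|c}
\text{halves of }Y&\mathcal A&\mathcal B\\\hline
s_1s_2,\ z_1z_2&ab&cd\\
s_1z_1,\ s_2z_2&cw&c'a\\
s_1z_2,\ s_2z_1&c'd&wb
\end{array}
\]
The following sets are supports of linear dependencies among the columns: $Y$; each half of $Y$ together with the pair of $\mathcal A$ in its row; and each union of two pairs of $\mathcal B$. With $\mathcal A$ and $\mathcal B$ interchanged, the same list gives supports of vectors in the row space.

By orthogonality with the latter supports, a circuit that meets $Y$ has at least four elements, and one that avoids $Y$ is a union of at least two pairs of $\mathcal B$. Dually, every cocircuit has at least four elements. So the listed sets are circuits and cocircuits, $Y$ is a quad, and $E(M)-Y$ is a skew-whiff $3$-separator. Every pair of elements lies in a listed circuit and a listed cocircuit, so no pair can be deleted or contracted to leave a $3$-connected matroid.

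The matroid $M\ba d$ is simple and cosimple. The parts of a $2$-separation of it would be dependent, so they would have sizes four and five, and each would have rank three. Thus $M$ would have a $U_{3,5}$-restriction. This restriction would avoid the cocircuit $Y$ or meet it in at least three elements. The former is impossible as $E(M)-Y$ contains only three circuits, and the latter as $Y$ is a flat. So $M\ba d$ is $3$-connected, and hence so is $M$.

The sets $Y$ and $Z$ are circuits with $r(Y\cup Z)=5$, so $(Y,\{c\},Z)$ is a cyclic $3$-separation of $M\ba d$. Finally, $(M/s_1/c')|\{s_2,w,a,b\}\cong U_{2,4}$. So (H) holds with $d'=c$ and $N=U_{2,4}$, while (i) and (ii) both fail.
\end{proof}

\end{document}
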